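\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hst}{\mathcal H^{s,t}}
\newcommand{\Hlin}{\mathcal H^{s,t}_{\mathrm{lin}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\nt}[1]{\|#1\|_{\cY^t}}
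\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{Sharp Uniform and Mean-Square Minimax Rates\\ for Learning Holomorphic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine minimax rates for estimating a holomorphic operator between Hilbert spaces from $n$ noisy observations, with random design or in Gaussian white noise. For the class of Hoang, Wang and Zech, with input decay $s>1$ and output regularity $t>0$, the mean squared error was known up to an arbitrarily small power of $n$. In the supremum norm, the known upper and lower exponents differed for all $s$ and $t$. We prove that the supremum-norm risk has exact order $n^{-\min\{(s-1)/(2s),\,t/(2t+1)\}}$. The mean squared error has exact order $n^{-2t/(2t+1)}$ if $t<s-1/2$. Otherwise it equals $n^{-(2s-1)/(2s)}\exp(c_n(\log n)^{s/(2s-1)})$, with $c_n$ eventually between two positive constants, and for the usual domains of holomorphy we compute the limit of $c_n$. In this regime affine operators are not least favourable, and the algebraic rate cannot be attained up to logarithmic factors. All upper bounds are achieved by linear projection estimators.

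\medskip\noindent\textbf{Keywords:} operator learning, holomorphic operators, minimax rates, supremum norm, random polynomials, Legendre expansions
\end{abstract}

\section{Introduction}

Operator learning aims to recover a map between function spaces from data. The standard example sends the coefficient of a partial differential equation to its solution. Let $\cX$ and $\cY$ be infinite-dimensional separable real Hilbert spaces, let $\gamma$ be a probability measure on $\cX$, and let $G_0:\cX\to\cY$ be unknown. In the \emph{random design model} one observes
\begin{equation}\label{eq:rd}
X_i\overset{\text{i.i.d.}}\sim\gamma,\qquad Y_i=G_0(X_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where the $\varepsilon_i$ are Gaussian white noises on $\cY$, independent of each other and of the design. In the \emph{operator white noise model} one observes
\begin{equation}\label{eq:wn}
\mathbb Y(G)=\langle G_0,G\rangle_{L^2(\gamma,\cY)}+\frac{\sigma}{\sqrt n}\mathbb W(G),\qquad G\in L^2(\gamma,\cY),
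\end{equation}
where $\mathbb W$ is a white noise on $L^2(\gamma,\cY)$. For a class $\cM$ of operators and $1\le q<\infty$, consider the minimax risks
\[
\cR_{n,q}(\cM)=\inf_{\widehat G}\sup_{G_0\in\cM}\E_{G_0}\|\widehat G-G_0\|_{L^q}^2,\qquad
\cR_{n,\infty}(\cM)=\inf_{\widehat G}\sup_{G_0\in\cM}\E_{G_0}\|\widehat G-G_0\|_{\infty}.
\]
The infima run over all estimators, $L^q=L^q(\gamma,\cY)$, and $\|\cdot\|_\infty$ is the supremum of the $\cY$-norm over $\supp\gamma$.

Hoang, Wang and Zech \cite{HWZ} studied these risks for a class $\Hst$ of holomorphic operators and its affine subclass $\Hlin$; see Definition~\ref{def:class}. With $\kappa_2=\min\{s-1/2,t\}$ and $\kappa_\infty=\min\{s-1,t\}$, their Theorem~1.1 states that for both classes and every $\tau>0$,
\begin{equation}\label{eq:old}
n^{-\frac{2\kappa_2}{2\kappa_2+1}-\tau}\lesssim\cR_{n,2}\lesssim n^{-\frac{2\kappa_2}{2\kappa_2+1}+\tau},
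\qquad
n^{-\frac{\kappa_\infty}{2\kappa_2+1}-\tau}\lesssim\cR_{n,\infty}\lesssim n^{-\frac{\kappa_\infty}{2\kappa_\infty+3}+\tau}.
\end{equation}
The two exponents for $\cR_{n,\infty}$ never agree. This leaves two questions.
\begin{quote}
What is the minimax rate in the supremum norm? Does the factor $n^{\tau}$ come from the proofs, or does it hide a real loss?
\end{quote}

\subsection{Main Results}

We answer both questions for all $s>1$ and $t>0$. The statement involves two radii $0<r_-\le r_+<\infty$, defined in \eqref{eq:radii}, which measure the width of the domain of holomorphy in the high coordinates. They coincide for the usual domains. Set
\begin{equation}\label{eq:const}
\fm=\max_{v>0}\frac{\log(1+v^2)}{v}=0.8047\ldots,\qquad
\fc(r)=\frac{2s-1}{s}\left(\frac{2}{\sqrt3\,\fm\,r\,(2s)^s}\right)^{1/(2s-1)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $s>1$, $t>0$ and $L,\sigma>0$. In each of the models \eqref{eq:rd} and \eqref{eq:wn}, the following hold as $n\to\infty$.
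\begin{enumerate}
\item With $\kappa_*=\min\{(s-1)/2,\,t\}$,
\[
\cR_{n,\infty}(\Hlin)\asymp\cR_{n,\infty}(\Hst)\asymp n^{-\frac{\kappa_*}{2\kappa_*+1}}=n^{-\min\left\{\frac{s-1}{2s},\,\frac{t}{2t+1}\right\}}.
\]
\item If $t<s-1/2$, then $\cR_{n,2}(\Hst)\asymp n^{-\frac{2t}{2t+1}}$.
\item If $t\ge s-1/2$, then
\[
\cR_{n,2}(\Hst)=n^{-\frac{2s-1}{2s}}\exp\Big(c_n(\log n)^{\frac{s}{2s-1}}\Big),\qquad
\fc(r_+)\le\liminf_n c_n\le\limsup_n c_n\le\fc(r_-).
\]
\item $\cR_{n,2}(\Hlin)\asymp n^{-\frac{2\kappa_2}{2\kappa_2+1}}$ if $t\ne s-1/2$, and $\cR_{n,2}(\Hlin)\asymp n^{-\frac{2\kappa_2}{2\kappa_2+1}}\log n$ if $t=s-1/2$.
\end{enumerate}
For every $1\le q<\infty$, statements \textup{(ii)} and \textup{(iv)} also hold for $\cR_{n,q}$, and so does \textup{(iii)} with $\fc(r_+)$ and $\fc(r_-)$ replaced by two positive constants.
\end{theorem}

\paragraph{The supremum norm.}
Part (i) improves the upper exponent in \eqref{eq:old} for all $s$ and $t$, and the lower exponent whenever $(s-1)/2<t<s-1/2$. For $s=3$ and $t=2$, for example, the bounds in \eqref{eq:old} are $n^{-2/5-\tau}$ and $n^{-2/7+\tau}$, while the true rate is $n^{-1/3}$. The transition occurs at $t=(s-1)/2$ because noise in $N$ linear input coefficients has supremum norm of order $N/\sqrt n$, whereas noise in $N$ output coefficients has norm of order $\sqrt{N/n}$. For the upper bound we group the Legendre terms by their largest active variable. Each group is a polynomial in few variables, so its noise obeys a bound of Kahane--Salem--Zygmund type. The resulting errors sum geometrically, and no logarithm appears.

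\paragraph{The mean squared error.}
By parts (ii) and (iii), the loss $n^\tau$ can be removed exactly when $t<s-1/2$. Otherwise the correction exceeds every power of $\log n$. Since it depends on the domain, no domain-free rate is correct even up to logarithmic factors. By (iv), affine operators do not produce this correction. It comes from random polynomials whose degree grows like $(\log n)^{s/(2s-1)}$. The matching upper bound averages Parseval's identity over randomly chosen polydiscs.

\subsection{Related Literature}

\paragraph{Approximation of holomorphic maps.}
The summability of Legendre coefficients goes back to \cite{CDS,CCS} and was applied to operator surrogates in \cite{HSZ}. Lemma~\ref{lem:coef} is a quantitative version of that argument. Weighted $\ell^2$ estimates for the coefficients were introduced in \cite{BCM}, and optimal recovery from exact data is studied in \cite{ADM}. The link between anisotropic index sets and multiplicative partitions appears in \cite{BDGJP}. Li and Zhang \cite{LZ} show that a quadratic map can increase Kolmogorov widths by a power of a logarithm, which is a fixed-degree relative of the effect in part (iii).

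\paragraph{Statistical operator learning.}
The closest work is \cite{HWZ}, from which we take the class, the models, the projection estimators and the affine test families. It builds on the upper bounds of \cite{RWZ} and addresses a question from the survey \cite{BFN}. Posterior means are analysed in \cite{RZ}. Chen and Sanz-Alonso \cite{CSA} obtain operator-norm rates for linear operators, up to logarithms, by a blockwise analysis. Uniform estimation of low-degree polynomials on the Boolean cube is treated in \cite{DMVV}, and Sobolev-type functions of infinitely many variables in \cite{IS}.

\paragraph{Random polynomials.}
We use the discretization behind the Kahane--Salem--Zygmund inequality \cite{Kahane}, and Maurey's empirical method \cite{Pisier}. Small random polynomials on $\ell^p$-balls were constructed in \cite{Boas,Bayart}. Optimizing over a growing degree is familiar from the theory of Dirichlet polynomials \cite{KQ}.

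\subsection{Notation}

Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on the class, the bases, $\sigma$ and $q$, but not on $n$ or the unknown operator. Let $\cF$ be the set of finitely supported multi-indices $\nu\in\N_0^{\N}$, with unit vectors $e_j$. We write $|\nu|=\sum_j\nu_j$, $\nu!=\prod_j\nu_j!$, $x^\nu=\prod_jx_j^{\nu_j}$ and $w_\nu=\prod_j(2\nu_j+1)$. For a finite set $S$, put $x^S=\prod_{j\in S}x_j$. The falling factorial is $(M)_k=M(M-1)\cdots(M-k+1)$. Throughout,
\[
\lambda=\log n,\qquad\beta=\frac{s}{2s-1}\in(1/2,1).
\]

\section{The Holomorphic Class and Its Legendre Coefficients}\label{sec:class}

\subsection{The Class $\Hst$ and Its Radii}

Fix Riesz bases $(\psi_j)$ of $\cX$ and $(\phi_l)$ of $\cY$. Let $(\widetilde\phi_l)$ be the dual basis of $(\phi_l)$, and $d_\Phi\le D_\Phi$ its Riesz constants, so that $d_\Phi^2\sum y_l^2\le\|\sum y_l\phi_l\|_\cY^2\le D_\Phi^2\sum y_l^2$. For $z=\sum z_j\psi_j$ and $y=\sum y_l\phi_l$ in the complexified spaces, put
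\[
|z|_1=\sum_j|z_j|,\qquad\nt{y}^2=\sum_ll^{2t}|y_l|^2 .
\]
Let $U=\{x\in\cX:|x_j|\le j^{-s}\text{ for all }j\}$. We identify $x\in U$ with $c\in Q=[-1,1]^\N$ through $x_j=j^{-s}c_j$. The design measure $\gamma$ is the one under which the $c_j$ are independent and uniform. Let $\cD$ be a bounded open subset of the complex space $\{z:|z|_1<\infty\}$ that contains $U$, and let $\mathcal O\supset\cD$ be open in $\cX_\C$.

\begin{definition}[{\cite[Section 2.1]{HWZ}}]\label{def:class}
The class $\Hst$ consists of the maps $G:U\to\cY$ that have a holomorphic extension $G:\mathcal O\to\cY_\C$ with $\sup_{z\in\cD}\nt{G(z)}\le L$. Its affine elements form $\Hlin$.
\end{definition}

As $U$ is compact for $|\cdot|_1$, its closed $r_0$-neighbourhood lies in $\cD$ for some $r_0>0$. Define
\begin{equation}\label{eq:radii}
\begin{aligned}
r_-&=\sup\big\{r:\ U+\{h:|h|_1\le r,\ h_1=\dots=h_m=0\}\subset\cD\ \text{ for some }m\big\},\\
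r_+&=\lim_{m\to\infty}\,\sup_{z\in\cD}\sum_{j>m}|z_j| .
\end{aligned}
\end{equation}
Then $r_0\le r_-\le r_+<\infty$.

\begin{remark}\label{rem:domains}
If $\cD$ is the open $r$-neighbourhood of $U$ for $|\cdot|_1$, then $r_-=r_+=r$. The other usual choice \cite{CCS,HWZ} is the union of the polyellipses $\{z:j^sz_j\in\mathcal E_{\varrho_j}\text{ for all }j\}$ with $\sum_j(\varrho_j-1)j^{-s}<r$. Here $\mathcal E_\varrho$ is the filled Bernstein ellipse, with semi-axes $(\varrho\pm\varrho^{-1})/2$. It lies between the centred discs of radii $(\varrho-1)/2$ and $(\varrho+1)/2$, so $r_-=r_+=r/2$. In both cases the sequence $c_n$ of Theorem~\ref{thm:main} converges.
\end{remark}

\subsection{Coefficient Bounds}

Let $L_\nu(c)=\prod_jL_{\nu_j}(c_j)$ be the orthonormal Legendre basis of $L^2(\gamma)$. Thus $L_1(c)=\sqrt3\,c$ and $\|L_\nu\|_\infty=\sqrt{w_\nu}$. For $G\in\Hst$ write
\[
g_\nu=\int GL_\nu\,d\gamma=\sum_lg_{\nu,l}\phi_l .
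\]
The following three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:coef}
There are $c_0>0$ and positive numbers $(a_\nu)_{\nu\in\cF}$, depending only on $s$ and $r_0$, with the following properties.
\begin{enumerate}
\item For all $G\in\Hst$, $\nu\in\cF$ and $j\in\N$, we have $\nt{g_\nu}\lesssim a_\nu$ and $\nt{g_{\nu+e_j}}\lesssim j^{-s}a_\nu$.
\item For each $\vartheta\ge0$ there is $C$ such that, for all $0<\delta\le(s-1)/2$,
\[
\sum_{\nu\in\cF}e^{c_0|\nu|}w_\nu^\vartheta\,a_\nu^{(1+\delta)/s}\le\exp\big(C\delta^{-s/(s-1)}\big).
\]
\end{enumerate}
\end{lemma}

In particular, $(a_\nu)$ is bounded and $\sum_\nu e^{c_0|\nu|}w_\nu^\vartheta a_\nu^p<\infty$ for every $p>1/s$. Hence $\sum_\nu g_\nu L_\nu$ converges absolutely and uniformly, and by continuity it equals $G$ on all of $U$.

The next lemma is a crude form of hypercontractivity \cite{Bonami}. It is needed only for $q\notin\{2,\infty\}$.

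\begin{lemma}\label{lem:Lq}
For $2\le q<\infty$ there is $\vartheta=\vartheta(q)$ such that $\|\sum_\nu y_\nu L_\nu\|_{L^q}^2\le\sum_\nu w_\nu^\vartheta\|y_\nu\|_\cY^2$ for all $y_\nu\in\cY$.
\end{lemma}

The constant $\fm$ enters through two matching inequalities.

\begin{lemma}\label{lem:m}
Let $k\in\N$.
\begin{enumerate}
\item For every finite complex vector $y$, we have $\sum_{|S|=k}|y^S|^2\le\big(e\fm|y|_1/(2k)\big)^{2k}$.
\item There is an integer $M$ with $k\le M\le Ck$ and $(M)_kM^{-2k}\ge\dfrac ck\,\dfrac{(\fm/2)^{2k}}{k!}$. Here $c$ and $C$ are absolute.
\end{enumerate}
\end{lemma}

For $r>0$ we abbreviate
\begin{equation}\label{eq:kstar}
B=\frac{2}{\sqrt3\,\fm\,r},\qquad k_*=\Big(B\Big(\frac{\lambda}{2s}\Big)^s\Big)^{1/(2s-1)},\qquad\text{so that}\qquad\Big(2-\frac1s\Big)k_*=\fc(r)\lambda^\beta .
\end{equation}

\section{Minimax Lower Bounds}\label{sec:lower}

\subsection{Reduction to Sign Families}

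In both models, the Kullback--Leibler divergence between the laws of the data under $G$ and $G'$ is $\frac n{2\sigma^2}\|G-G'\|_{L^2}^2$; see \cite[Section 4]{HWZ}. Put $\eta=\sigma/(10D_\Phi\sqrt n)$. For a finite set $I\subset\cF\times\N$ and $\omega\in\{-1,1\}^I$, let
\[
G_\omega=\eta\sum_{(\nu,l)\in I}\omega_{\nu,l}L_\nu\phi_l .
\]
These maps are polynomials in finitely many coordinates. They therefore belong to $\Hst$ as soon as they satisfy the bound on $\cD$.

\begin{lemma}\label{lem:fano}
Let $N=|I|\ge100$, and let $|\nu|\le k$ for all $(\nu,l)\in I$. If $G_\omega\in\cM$ for at least half of all $\omega$, then
\[
\cR_{n,2}(\cM)\gtrsim N/n,\qquad\cR_{n,1}(\cM)\gtrsim C^{-k}N/n,\qquad\cR_{n,\infty}(\cM)\gtrsim\sqrt{N/n}.
\]
If $I=\{(e_j,1):j\le N\}$, then moreover $\cR_{n,\infty}(\cM)\gtrsim N/\sqrt n$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ points. A greedy selection thus gives at least $e^{N/8}/2$ sign vectors with $G_\omega\in\cM$ and mutual Hamming distances above $N/4$. The pairwise divergences are at most $2nD_\Phi^2\eta^2N/\sigma^2=N/50$. By Fano's inequality \cite[Chapter 2]{Tsybakov}, every test between these hypotheses has maximal error probability at least
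\[
1-\frac{N/50+\log2}{N/8-\log2}\ge\frac12 .
\]
So if the hypotheses are $2\Delta$-separated in some norm, every estimator has error at least $\Delta$ in that norm, with probability at least $1/2$, under one of them.

Let $P$ be the difference of two hypotheses. Then $\|P\|_\infty\ge\|P\|_{L^2}\ge d_\Phi\eta\sqrt N$. Since $w_\nu\le3^k$, H\"older's inequality and Lemma~\ref{lem:Lq} give
\[
\|P\|_{L^1}\ge\|P\|_{L^2}^3/\|P\|_{L^4}^2\ge3^{-\vartheta(4)k}\|P\|_{L^2}.
\]
In the last case of the lemma, $\|P\|_\infty=\sqrt3\,\eta\|\phi_1\|_\cY\sum_j|\omega_j-\omega_j'|\gtrsim\eta N$.
\end{proof}

\subsection{Affine Operators}

\begin{proposition}\label{prop:affine}
For all large $n$,
\[
\cR_{n,\infty}(\Hlin)\gtrsim n^{-\frac t{2t+1}}+n^{-\frac{s-1}{2s}},\qquad
\cR_{n,1}(\Hlin)\gtrsim n^{-\frac{2t}{2t+1}}+n^{-\frac{2s-1}{2s}}.
\]
If $t=s-1/2$, then also $\cR_{n,1}(\Hlin)\gtrsim n^{-\frac{2s-1}{2s}}\log n$.
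\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:fano} with $k=1$ to three families. Let $\epsilon>0$ be a small constant.

First take $I=\{(0,l):l\le N\}$ with $N=\lfloor\epsilon n^{1/(2t+1)}\rfloor$. Then $G_\omega$ is constant and $\nt{G_\omega}\le\eta N^{t+1/2}\le L$. This gives the terms involving $t$.

Next take $I=\{(e_j,l):l\le K_j\}$. With $R=\sup_{z\in\cD}|z|_1$,
\[
\sup_{z\in\cD}\nt{G_\omega(z)}\le\sqrt3\,\eta R\max_jj^sK_j^{t+1/2}.
\]
This is at most $L$ if $K_j=1$ for $j\le\epsilon n^{1/(2s)}$ and $K_j=0$ otherwise. Then $N\asymp n^{1/(2s)}$, which gives the terms involving $s$. If $t=s-1/2$, the bound is also at most $L$ for $K_j=\lfloor\epsilon n^{1/(2s)}/j\rfloor$, and then $N\asymp n^{1/(2s)}\log n$.
\end{proof}

\subsection{Polynomials of Growing Degree}

We first count sets of integers with a bounded product.

\begin{lemma}\label{lem:count}
Let $k\ge2$ and $\log X>3k\log k+2$. The number of $k$-element sets $S$ of integers greater than $k^3$ with $\prod_{j\in S}j\le X$ is at least
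\[
\frac{X(\log X-3k\log k-2)^{k-1}}{2e^2\,(k-1)!\,k!}.
\]
\end{lemma}

\begin{proof}
Consider the tuples $j_i=k^2u_i-\rho_i$, $i\le k$, where the $\rho_i\in\{0,\dots,k^2-1\}$ are distinct and the integers $u_i>k$ satisfy $\prod u_i\le Xk^{-2k}$. Different choices give different tuples. Each tuple has distinct entries above $k^3$ and product at most $X$. There are $(k^2)_k\ge k^{2k}/2$ choices of $\rho$.

Rounding up a number $y_i>k$ multiplies it by at most $1+1/k$. Hence the number of choices of $u$ is at least the volume of $\{y\in(k,\infty)^k:\prod y_i\le Xk^{-2k}/e\}$. With $W=\log X-3k\log k-1$, this volume is
\[
k^k\int_0^W\frac{e^xx^{k-1}}{(k-1)!}\,dx\ge\frac{k^ke^{W-1}(W-1)^{k-1}}{(k-1)!}=\frac{Xk^{-2k}(W-1)^{k-1}}{e^2(k-1)!}.
\]
Multiply the two counts and divide by $k!$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $r>r_+$ there is $c>0$ such that, as $n\to\infty$,
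\[
\cR_{n,2}(\Hst)\ge n^{-\frac{2s-1}{2s}}\exp\big((\fc(r)-o(1))\lambda^\beta\big),\qquad
\cR_{n,1}(\Hst)\ge n^{-\frac{2s-1}{2s}}\exp(c\lambda^\beta).
\]
\end{theorem}

\begin{proof}
Fix $u\in(0,1]$. With $B$ and $k_*$ from \eqref{eq:kstar}, set
\[
k=\lfloor uk_*\rfloor,\qquad A=\lambda^{-3}k!\Big(\frac2{\fm r}\Big)^k,\qquad X=\Big(\frac{3^{-k/2}A}{\eta}\Big)^{1/s}=\Big(\frac{k!B^k}{\lambda^3\eta}\Big)^{1/s}.
\]
Since $k\log k=o(\lambda)$, we have $\log X=(1+o(1))\lambda/(2s)$. In particular $X\le n$ for large $n$. Let $\mathcal S$ be the family in Lemma~\ref{lem:count}, and let $I=\{(\sum_{j\in S}e_j,1):S\in\mathcal S\}$. Then $G_\omega=P_\omega\phi_1$, where
\[
P_\omega(z)=\sum_{S\in\mathcal S}\omega_SA_Sz^S,\qquad A_S=\eta3^{k/2}\prod_{j\in S}j^s\le A .
\]

\emph{Step 1: most $G_\omega$ belong to the class.}
The polynomial $P_\omega$ involves only the coordinates $k^3<j\le n$. For large $n$, these coordinates of any point of $\cD$ lie in the complex $\ell^1$-ball of radius $r$. That ball lies in the convex hull of the points $(1+1/k)r\zeta e_j$ with $\zeta^{4k}=1$, because $(1+1/k)\cos(\pi/(4k))\ge1$. Let $\mathcal N$ be the set of averages of $k^2$ such points. Then $|\mathcal N|\le(4kn)^{k^2}$.

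Given $z$ in the ball, let $\widetilde z\in\mathcal N$ be the average of $k^2$ independent random vertices, each with mean $z$. Each vertex has a single nonzero coordinate. Thus $\E\widetilde z^S=(k^2)_kk^{-2k}z^S$ for $|S|=k$, and the factor is at least $1/2$. It follows that
\[
\sup_{\cD}|P_\omega|\le2\max_{\mathcal N}|P_\omega| .
\]
For $y\in\mathcal N$, Lemma~\ref{lem:m}(i) and $k!\le e\sqrt k(k/e)^k$ give
\[
\sum_{S\in\mathcal S}A_S^2|y^S|^2\le\lambda^{-6}(k!)^2(e/k)^{2k}(1+1/k)^{2k}\le e^4k\lambda^{-6}.
\]
For uniformly random signs, the sub-Gaussian maximal inequality now yields
\[
\E_\omega\max_{\mathcal N}|P_\omega|\lesssim\sqrt{k^2\lambda}\,\sqrt k\,\lambda^{-3}\to0 .
\]
By Markov's inequality, at least half of the $G_\omega$ belong to $\Hst$ for large $n$.

\emph{Step 2: the size of the family.}
Lemma~\ref{lem:count} and the identity $B^{1/s}\lambda/(2s)=k_*^{2-1/s}$ give
\begin{align*}
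\log|\mathcal S|&\ge\frac\lambda{2s}+\frac1s\log(k!B^k)+k\log\frac\lambda{2s}-2\log k!-o(k)\\
&=\frac\lambda{2s}+\Big(2-\frac1s\Big)k\log\frac{ek_*}{k}-o(k)
=\frac{\lambda}{2s}+\Big(2-\frac1s\Big)u\log(e/u)\,k_*-o(k_*).
\end{align*}
Lemma~\ref{lem:fano} with $u=1$ proves the first claim. For the second, choose $u$ so small that $(2-1/s)\log(e/u)>\log C$, with $C$ from that lemma.
\end{proof}

\section{Matching Upper Bounds by Projection}\label{sec:upper}

In the models \eqref{eq:rd} and \eqref{eq:wn}, respectively, let
\[
\widehat g_{\nu,l}=\frac1n\sum_{i=1}^nL_\nu(X_i)\,Y_i(\widetilde\phi_l),\qquad\widehat g_{\nu,l}=\mathbb Y(L_\nu\widetilde\phi_l).
\]
Both estimators are unbiased for $g_{\nu,l}$, with variance at most $(L^2+\sigma^2d_\Phi^{-2})/n$. For a finite set $\Lambda\subset\cF\times\N$, the projection estimator is
\[
\widehat G_\Lambda=\sum_{(\nu,l)\in\Lambda}\widehat g_{\nu,l}L_\nu\phi_l .
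\]
All sets $\Lambda$ below are deterministic and do not depend on $G_0$.

\subsection{The Supremum Norm}

\begin{lemma}\label{lem:ksz}
Let $\mathcal B\subset\cF$ consist of multi-indices supported in $\{1,\dots,J\}$ with $|\nu|\le d$, where $J,d\in\N$. Let $K\in\N$ and $V\ge\sum_{\nu\in\mathcal B}w_\nu$. Then, for $G_0\in\Hst$,
\[
\E\Big\|\sum_{\nu\in\mathcal B}\sum_{l\le K}(\widehat g_{\nu,l}-g_{\nu,l})L_\nu\phi_l\Big\|_\infty\lesssim\sqrt u+u,\qquad u=\frac{V(J\log(4d)+K)}n .
\]
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial of total degree at most $d$ on $[-1,1]^J$, and put $f(\theta)=P(\cos\theta_1,\dots,\cos\theta_J)$. Bernstein's inequality for trigonometric polynomials, applied in each direction in $\{-1,1\}^J$, gives $|\nabla f|_1\le d\|f\|_\infty$. Hence there is a grid of $(4d)^J$ points, independent of $P$, on which $\max|P|\ge\|P\|_\infty/2$. The unit sphere of $\R^K$ has a $1/2$-net with at most $5^K$ points. The norm in the lemma is therefore at most $4D_\Phi$ times the maximum of
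\[
|Z_{c,y}|,\qquad Z_{c,y}=\sum_{\nu\in\mathcal B}\sum_{l\le K}(\widehat g_{\nu,l}-g_{\nu,l})L_\nu(c)y_l,
\]
over at most $(4d)^J5^K$ pairs $(c,y)$ with $y$ a unit vector.

Fix such a pair. Put $h=\sum_{\nu\in\mathcal B}L_\nu(c)L_\nu$ and $\widetilde y=\sum_ly_l\widetilde\phi_l$. Then $\|h\|_{L^2}^2\le V$, $\|h\|_\infty\le V$ and $\|\widetilde y\|_\cY\le1/d_\Phi$. In the white noise model, $Z_{c,y}$ is centred Gaussian with variance $O(V/n)$, and the claim follows.

In the random design model, $Z_{c,y}$ is the centred average of $n$ independent copies of
\[
\xi=h(X)\big(\langle G_0(X),\widetilde y\rangle+\sigma\varepsilon(\widetilde y)\big).
\]
As $|\langle G_0(X),\widetilde y\rangle|\le L$, we have $\E|\xi|^i\le\frac{i!}2(CV)^{i-1}$ for all integers $i\ge2$. By Bernstein's inequality \cite[Theorem 2.10]{BLM}, $\pm Z_{c,y}$ are sub-gamma with variance factor and scale $CV/n$. The expected maximum of $N$ sub-gamma variables with variance factor $v$ and scale $b$ is at most $\sqrt{2v\log N}+b\log N$ \cite[Corollary 2.6]{BLM}. This proves the lemma.
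\end{proof}

\begin{theorem}\label{thm:sup}
There is a set $\Lambda=\Lambda_n$ with $\sup_{G_0\in\Hst}\E\|\widehat G_\Lambda-G_0\|_\infty\lesssim n^{-\kappa_*/(2\kappa_*+1)}$.
\end{theorem}

\begin{proof}
Decreasing $t$ enlarges the class, so we may assume that $t=\kappa_*\le(s-1)/2$. Since $s>1$, we can fix $p$ with
\begin{equation}\label{eq:p}
\frac1s<p<\frac2{s+1}.
\end{equation}

\emph{Step 1: blocks.}
Let $\bar a=\sup_\mu a_\mu$, and for $b\in\N_0$ let $\cF_b=\{\mu:2^{-b-1}<a_\mu/\bar a\le2^{-b}\}$. Lemma~\ref{lem:coef}(ii) gives $\sum_{\mu\in\cF_b}w_\mu\lesssim2^{bp}$. Write each $\nu\ne0$ as $\nu=\mu+e_j$ with $j=\max\supp\nu$. For $i,b\in\N_0$, let $\mathcal B_{i,b}$ contain those $\nu$ for which $2^i\le j<2^{i+1}$ and $\mu\in\cF_b$. Put $\nu=0$ into $\mathcal B_{0,0}$. These blocks partition $\cF$. Set
\[
V=2^{i+bp},\qquad A=2^{-i(s-1)-b(1-p)},\qquad H=2^i(b+1).
\]
From $w_{\mu+e_j}\le3w_\mu$ and Lemma~\ref{lem:coef}(i),
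\begin{equation}\label{eq:block}
\sum_{\nu\in\mathcal B_{i,b}}w_\nu\lesssim V,\qquad\sum_{\nu\in\mathcal B_{i,b}}\sqrt{w_\nu}\,\nt{g_\nu}\lesssim2^{-is-b}V=A .
\end{equation}
The block involves only the first $2^{i+1}$ variables, and its degrees satisfy $|\mu+e_j|\le w_\mu\lesssim2^{bp}$. So in Lemma~\ref{lem:ksz} we can take $J\log(4d)\lesssim H$.

\emph{Step 2: the error of one block.}
Let $\Lambda=\bigcup_{i,b}\mathcal B_{i,b}\times\{1,\dots,K_{i,b}\}$, where
\[
K_{i,b}=K=\begin{cases}\lfloor(nA^2/V)^{1/(2t+1)}\rfloor&\text{if }VH\le nA^2,\\0&\text{otherwise.}\end{cases}
\]
This set is finite. By \eqref{eq:block}, the omitted output coordinates of the block contribute $O(A(K+1)^{-t})$ in supremum norm. If $VH\le nA^2$, then $K\ge1$, and both $VH/n$ and $VK/n$ are at most $A^2\le1$. Lemma~\ref{lem:ksz} then bounds the expected stochastic error by $C(\sqrt{VH/n}+\sqrt{VK/n})$. In both cases, the expected error of the block is at most a constant times
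\begin{equation}\label{eq:twoterms}
\min\big\{A,\sqrt{VH/n}\big\}+A^{\frac1{2t+1}}(V/n)^{\frac t{2t+1}}.
\end{equation}

\emph{Step 3: summation.}
Splitting at the crossing point shows that $\sum_{i\ge0}\min\{x2^{-i(s-1)},y2^i\}\lesssim x^{1/s}y^{(s-1)/s}$ for $x,y>0$. Take $x=2^{-b(1-p)}$ and $y=2^{bp/2}\sqrt{(b+1)/n}$. The first terms in \eqref{eq:twoterms} then sum to at most
\[
Cn^{-\frac{s-1}{2s}}\sum_{b\ge0}(b+1)^{\frac{s-1}{2s}}\,2^{-\frac bs\left(1-\frac{p(s+1)}2\right)}\lesssim n^{-\frac{s-1}{2s}},
\]
by \eqref{eq:p}. The second terms sum to
\[
n^{-\frac t{2t+1}}\sum_{i,b\ge0}2^{-\frac{i(s-1-t)+b(1-p(1+t))}{2t+1}}\lesssim n^{-\frac t{2t+1}},
\]
because $t<s-1$ and $p(1+t)\le p(s+1)/2<1$. Finally, $t/(2t+1)\le(s-1)/(2s)$.
\end{proof}

\subsection{The $L^q$-Norms}

\begin{theorem}\label{thm:Lq}
Let $1\le q<\infty$. Projection estimators attain the upper bounds for $\cR_{n,q}$ in Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iv)}. For $t\ge s-1/2$, they give $\cR_{n,q}(\Hst)\le n^{-\frac{2s-1}{2s}}\exp(C\lambda^\beta)$.
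\end{theorem}

\begin{proof}
We may assume $q\ge2$. Suppose that $\nt{g_\nu}\lesssim\alpha_\nu$ on the class, and take $\Lambda=\{(\nu,l):l^{2t+1}\le n\alpha_\nu^2\}$. If $K$ output coordinates of $g_\nu$ are kept, its mean squared error is $O(K/n+\alpha_\nu^2(K+1)^{-2t})$. Lemma~\ref{lem:Lq} therefore gives
\begin{equation}\label{eq:oracle}
\E\|\widehat G_\Lambda-G_0\|_{L^q}^2\lesssim\frac1n\sum_\nu w_\nu^\vartheta\min\big\{n\alpha_\nu^2,(n\alpha_\nu^2)^{\frac1{2t+1}}\big\}.
\end{equation}

For $\Hst$, take $\alpha_\nu=a_\nu$. The right side is at most $n^{-1+p/2}\sum_\nu w_\nu^\vartheta a_\nu^p$ for every $p\in[2/(2t+1),2]$. If $t<s-1/2$, choose $p=2/(2t+1)>1/s$ and obtain $O(n^{-2t/(2t+1)})$. Otherwise choose $p=(1+\delta)/s$ with $\delta=\lambda^{\beta-1}$. Then $\delta\lambda=\delta^{-s/(s-1)}=\lambda^\beta$, and Lemma~\ref{lem:coef}(ii) gives the claim.

For $\Hlin$, take $\alpha_0=1$, $\alpha_{e_j}=j^{-s}$, and $\alpha_\nu=0$ otherwise. Then \eqref{eq:oracle} is at most a constant times
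\[
n^{-\frac{2t}{2t+1}}\sum_{j\le n^{1/(2s)}}j^{-\frac{2s}{2t+1}}+\sum_{j>n^{1/(2s)}}j^{-2s},
\]
which has the order stated in (iv).
\end{proof}

\subsection{The Sharp Constant in $L^2$}

The constant in part (iii) requires a joint bound on the coefficients, rather than a separate bound on each of them.

\begin{theorem}\label{thm:sharp}
Let $t\ge s-1/2$ and $0<r<r_-$. There is a set $\Lambda=\Lambda_n$ with
\[
\sup_{G_0\in\Hst}\E\|\widehat G_\Lambda-G_0\|_{L^2}^2\le n^{-\frac{2s-1}{2s}}\exp\big((\fc(r)+o(1))\lambda^\beta\big).
\]
\end{theorem}

\begin{proof}
Take $B$ and $k_*$ from \eqref{eq:kstar}. Since $s^2>2s-1$, we can fix $\alpha\in(1/s,\beta)$. Set
\[
m=\lceil\lambda^\alpha\rceil,\qquad D=\lceil\lambda/c_0\rceil,\qquad\delta=\frac{2sk_*}{\lambda}\asymp\lambda^{\beta-1}.
\]
Then $B^{1/(s-1)}\delta^{-s/(s-1)}=k_*$. Let $\mathcal A=\{\nu:|\nu|\le D,\ \supp\nu\subset[1,n]\}$. By Lemma~\ref{lem:coef},
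\begin{equation}\label{eq:cut}
\sum_{\nu\notin\mathcal A}\nt{g_\nu}^2\lesssim e^{-c_0D}+\sum_{j>n}j^{-2s}\lesssim\frac1n .
\end{equation}
For $\nu\in\mathcal A$, let $\nu''=(\nu_j)_{m<j\le n}$, and define
\[
\Omega_\nu=\frac{w_{\nu''}}{|\nu''|!}\prod_{m<j\le n}\Big(\frac{\delta\,j^{2s-1-\delta}}{3B^2}\Big)^{\nu_j}.
\]
We first prove that, for large $n$ and uniformly over the class,
\begin{equation}\label{eq:ellipsoid}
\sum_{\nu\in\mathcal A}\Omega_\nu\nt{g_\nu}^2\lesssim1 .
\end{equation}

\emph{Step 1: one polydisc.}
Fix $r'\in(r,r_-)$. Let $T\subset(m,n]$ be a set of integers, and let $\rho_j>1$, $j\in T$, satisfy $\sum_{j\in T}j^{-s}\rho_j\le r'$. Freeze the variables $c_j\in[-1,1]$ for $j\notin T$. For large $n$, the polydisc $\{|c_j|\le\rho_j,\ j\in T\}$ then corresponds to points of $\cD$. Let $f_\mu$ and $\ell_\mu$, $\mu\in\N_0^T$, be the Taylor and Legendre coefficients of $G_0$ in the variables $(c_j)_{j\in T}$. Parseval's identity on the torus gives $\sum_\mu\rho^{2\mu}\nt{f_\mu}^2\le L^2$.

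The inner product of $c^{\mu'}$ with $L_\mu$ vanishes unless $\mu'\ge\mu$. In that case its modulus is at most $\|c^{\mu'}\|_{L^2}=w_{\mu'}^{-1/2}\le w_\mu^{-1/2}$. Hence
\[
\sqrt{w_\mu}\,\rho^\mu\nt{\ell_\mu}\le\sum_{\mu'\ge\mu}\rho^{-(\mu'-\mu)}\rho^{\mu'}\nt{f_{\mu'}}.
\]
Apply Young's convolution inequality, and then integrate over the frozen variables. With $\nu_T=(\nu_j)_{j\in T}$, we obtain
\begin{equation}\label{eq:polydisc}
\sum_{\nu\in\cF}w_{\nu_T}\rho^{2\nu_T}\nt{g_\nu}^2\le L^2\prod_{j\in T}(1-1/\rho_j)^{-2}.
\end{equation}

\emph{Step 2: a random polydisc.}
Let $1\le k\le D$, and take $M$ from Lemma~\ref{lem:m}(ii). The numbers $p_j=\delta j^{-1-\delta}$, $m<j\le n$, have sum at most $1$. Make $M$ independent draws, each giving $j$ with probability $p_j$ and nothing with the remaining probability. Let $N_j$ count the draws of $j$, and set
\[
T=\{j:N_j\ge1\},\qquad\rho_j=r'j^sN_j/M .
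\]
Then $\sum_Tj^{-s}\rho_j\le r'$ and $|T|\le M\le Ck$. Moreover $\rho_j\ge\rho_*:=r'm^s/(CD)$ on $T$, and $\rho_*\to\infty$ because $\alpha s>1$. If $|\nu''|=k$, the product $\prod_{m<j\le n}N_j^{2\nu_j}$ vanishes unless $\supp\nu''\subset T$. By the formula for multinomial factorial moments,
\[
\E\prod_{m<j\le n}N_j^{2\nu_j}\ge\E\prod_{m<j\le n}(N_j)_{\nu_j}=(M)_k\prod_{m<j\le n}p_j^{\nu_j}.
\]
In \eqref{eq:polydisc}, keep only the $\nu\in\mathcal A$ with $|\nu''|=k$ and $\supp\nu''\subset T$, and take expectations. Lemma~\ref{lem:m}(ii) and $1/(3B^2)=(\fm r/2)^2$ give
\[
\sum_{\nu\in\mathcal A,\ |\nu''|=k}\Omega_\nu\nt{g_\nu}^2\lesssim k\,(r/r')^{2k}(1-1/\rho_*)^{-2Ck}.
\]
For large $n$, the sum of these bounds over $k$ is bounded independently of $n$. The terms with $\nu''=0$ contribute at most $L^2$, by Parseval's identity. This proves \eqref{eq:ellipsoid}.

\emph{Step 3: the sum of the weights.}
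Let $\theta=(1+\delta)/(2s-1-\delta)$, so that $\theta=1/(2s-1)+O(\delta)$. Let $Z=\sum_{\nu\in\mathcal A}\Omega_\nu^{-\theta}\ge1$. We claim that
\begin{equation}\label{eq:Z}
\log Z\le\Big(\frac{2s-2}{2s-1}+o(1)\Big)k_* .
\end{equation}
There are at most $(D+1)^m$ choices of $(\nu_j)_{j\le m}$, so
\[
Z\le(D+1)^m\sum_{k=0}^D(k!)^\theta\Big(\frac{3B^2}\delta\Big)^{\theta k}h_k,\qquad h_k=\sum_{|\nu''|=k}w_{\nu''}^{-\theta}\prod_{m<j\le n}j^{-(1+\delta)\nu_j}.
\]
Fix $\epsilon\in(0,1/2)$, and put $\Gamma=3^{-\theta}+2\epsilon$. For $0<x\le\epsilon m$, the numbers $x_j=xj^{-1-\delta}$ with $j>m$ are at most $\epsilon$. Therefore
\[
x^kh_k\le\prod_{j>m}\Big(1+3^{-\theta}x_j+\frac{x_j^2}{1-x_j}\Big)\le\exp(\Gamma x/\delta).
\]
For $k\ge1$, the choice $x=\min\{k\delta/\Gamma,\epsilon m\}$ yields
\[
h_k\le\Big(\frac{e\Gamma}{k\delta}\Big)^k+\Big(\frac e{\epsilon m}\Big)^k .
\]

The second term contributes at most $\big(e(3B^2D/\delta)^\theta/(\epsilon m)\big)^k$ to the $k$th summand. This is at most $1$ for large $n$, since $(D/\delta)^\theta\asymp\lambda^{(3s-2)/(2s-1)^2}$ and $(3s-2)/(2s-1)^2<1/s<\alpha$.

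For the first term, put $y=\Gamma(3B^2)^\theta\delta^{-1-\theta}$. Its contribution is
\[
(k!)^\theta y^k(e/k)^k\le e\sqrt D\,\frac{y^k}{(k!)^{1-\theta}}\le e\sqrt D\exp\big((1-\theta)y^{1/(1-\theta)}\big).
\]
As $\delta\log\delta\to0$, we have
\[
y^{1/(1-\theta)}=(1+O(\epsilon)+o(1))B^{1/(s-1)}\delta^{-s/(s-1)}=(1+O(\epsilon)+o(1))k_* .
\]
Also $m\log(D+1)=o(k_*)$, because $\alpha<\beta$. Since $\epsilon$ is arbitrary, \eqref{eq:Z} follows.

\emph{Step 4: the estimator.}
Let $\Theta=(n\delta/Z)^{1/(1+\theta)}$ and $\Lambda=\{(\nu,l):\nu\in\mathcal A,\ \Omega_\nu l^{2t}\le\Theta\}$. Since $2t\theta\ge(2s-1)\theta\ge1+\delta$,
\[
|\Lambda|\le\Theta^\theta Z\sum_ll^{-2t\theta}\lesssim\Theta^\theta Z/\delta .
\]
By \eqref{eq:cut} and \eqref{eq:ellipsoid}, the squared bias is $O(1/n+1/\Theta)$. The variance is $O(|\Lambda|/n)=O(1/\Theta)$. Finally, $1/(1+\theta)=1-(1+\delta)/(2s)$, so \eqref{eq:Z} gives
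\[
\log\big(n^{\frac{2s-1}{2s}}/\Theta\big)\le\frac{\delta\lambda}{2s}+\frac{2s-1}{2s}\log\frac Z\delta\le k_*+\frac{s-1}sk_*+o(k_*)=(\fc(r)+o(1))\lambda^\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The risks increase with the class, and $\cR_{n,q}$ increases with $q\in[1,\infty)$. Part (i) follows from Proposition~\ref{prop:affine} and Theorem~\ref{thm:sup}. Parts (ii) and (iv), for all finite $q$, follow from Proposition~\ref{prop:affine} and Theorem~\ref{thm:Lq}. For (iii), let $r\downarrow r_+$ in Theorem~\ref{thm:lower} and $r\uparrow r_-$ in Theorem~\ref{thm:sharp}. For general $q$, combine Theorems~\ref{thm:lower} and~\ref{thm:Lq}.
\end{proof}

\begin{remark}
The two radii cannot be merged for general domains. Let
\[
\cD=\Big\{z:\sum_j\dist(z_j,[-j^{-s},j^{-s}])/r_j<1\Big\},
\]
where $r_j$ takes two positive values. These values are $r_-$ and $r_+$, provided that each is taken infinitely often. Arrange that each is taken on the whole range $(\log n)^{1/s}<j\le n$ for infinitely many $n$. The proofs of Theorems~\ref{thm:lower} and~\ref{thm:sharp} use the radii only in this range of coordinates. Hence $\liminf c_n=\fc(r_+)$ and $\limsup c_n=\fc(r_-)$.
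\end{remark}

\begin{remark}\label{rem:scalar}
For holomorphic functionals, that is, $\cY=\R$, Theorem~\ref{thm:main} holds with $t=\infty$. The upper bounds apply with $t=s$ and a single output coordinate, and the relevant lower bounds use only $\phi_1$. In particular, the supremum-norm risk is of order $n^{-(s-1)/(2s)}$.
\end{remark}

\section{Application to the Darcy Equation}

Consider $-\nabla\cdot(a\nabla u)=f$ on the torus $\mathbb T^d$, where $d\ge2$ and $f$ is smooth with mean zero. Let $\cX=H^{s_0}$ and $\cY=H^{t_0}$ with Fourier bases, where $t_0\in[0,1]$, $\alpha>3d/2$ and $d/2<s_0<\alpha-d$. Centre the inputs at a uniformly positive coefficient as in \cite[Section 6]{HWZ}. By \cite[Proposition 3, Step 1]{HSZ}, the solution operator belongs to $\Hst$, for suitable $L$, $\cD$ and $\mathcal O$, when
\[
s=\frac{\alpha-s_0}d,\qquad0<t<\frac{1+s_0-d/2-t_0}d .
\]
To maximize $\kappa_*$, choose $s_0$ close to $\max\{d/2,(\alpha-2+2t_0)/3\}$. Theorem~\ref{thm:sup} then gives the uniform rate $n^{-\kappa/(2\kappa+1)}$, in both models, for every
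\[
\kappa<\min\Big\{\frac\alpha{2d}-\frac34,\ \frac{\alpha+1-t_0}{3d}-\frac12\Big\}.
\]
For a bounded linear quantity of interest, Remark~\ref{rem:scalar} allows every $\kappa<\alpha/(2d)-3/4$. The matching lower bounds concern the surrounding holomorphic class, not the Darcy operator itself.

\section{Conclusion and Further Directions}

Theorem~\ref{thm:main} gives the supremum-norm risk up to constants for all $s$ and $t$. It does the same for the mean squared error over the affine class, and over the full class when $t<s-1/2$. It also shows that all finite $q$ share one algebraic rate, which for $t>(s-1)/2$ is strictly faster than the uniform rate.

For $t\ge s-1/2$ and the domains of Remark~\ref{rem:domains}, we have identified the mean squared error only up to a factor $\exp(o((\log n)^{s/(2s-1)}))$. The lower-order terms of the exponent remain open, as does its leading constant for $q\ne2$. Our estimators also use knowledge of $s$, $t$ and the radii, and we have not studied adaptation.

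\appendix
\section{Proofs from Section~\ref{sec:class}}\label{app}

\subsection{Proof of Lemma~\ref{lem:coef}}

Put $\varrho_0=1+r_0/(4\sum_jj^{-s})$, $C_0=2\varrho_0/(\varrho_0-1)$ and $c_0=(\log\varrho_0)/(2s)$. Define
\[
a_\nu=C_0^{|\supp\nu|}\inf\Big\{\varrho^{-\nu}:\ \varrho_j\ge\varrho_0\text{ for all }j,\ \sum_j(\varrho_j-1)j^{-s}\le r_0/2\Big\}>0 .
\]

\paragraph{Part (i).}
Let $f$ be holomorphic near $\mathcal E_\varrho$ and bounded by $1$ on $\mathcal E_\varrho$, where $\varrho\ge\varrho_0$. Its Chebyshev coefficients of degree $i$ are bounded by $2\varrho^{-i}$. Since $L_i$ is orthogonal to polynomials of lower degree, its $i$th Legendre coefficient is at most $2\sum_{i'\ge i}\varrho^{-i'}\le C_0\varrho^{-i}$ in modulus.

Every point of $\mathcal E_\varrho$ is within $\varrho-1$ of $[-1,1]$. So if $\varrho_j\ge\varrho_0$ and $\sum_j(\varrho_j-1)j^{-s}\le r_0$, we can apply this estimate in each variable of $\supp\nu$, keeping the other variables real. We apply it to the scalar functions $\sum_lu_ll^t\langle G,\widetilde\phi_l\rangle$, with $u$ a finitely supported unit vector. These are holomorphic and bounded by $L$ on $\cD$. Taking the supremum over $u$ gives
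\[
\nt{g_\nu}\le LC_0^{|\supp\nu|}\varrho^{-\nu}.
\]
This proves the first bound. For the second, take $\varrho$ as in the definition of $a_\nu$ and increase $\varrho_j$ by $r_0j^s/2$. This gives $\nt{g_{\nu+e_j}}\le(2LC_0/r_0)j^{-s}a_\nu$.

\paragraph{Part (ii).}
Let $p=(1+\delta)/s$, so that $1/s<p\le(s+1)/(2s)<1$. Put
\[
b_j=C_1j^{-s},\qquad C_1=(e^{c_0}3^\vartheta)^s\,4eC_0/r_0,
\]
and fix $m\ge1$ with $\sum_{j>m}b_j\le1/8$. Split $\nu=(\nu',\nu'')$ into the coordinates $j\le m$ and $j>m$, and let $k=|\nu''|$. Choose $\varrho_j=\varrho_0+r_0\nu_jj^s/(4k)$ on $\supp\nu''$, and $\varrho_j=\varrho_0$ elsewhere. From $k^k\le e^kk!$ and $\nu_j^{\nu_j}\ge\nu_j!$,
\[
a_\nu\le C_0^m\varrho_0^{-|\nu'|}\frac{k!}{\nu''!}\prod_{j>m}\Big(\frac{4eC_0}{r_0j^s}\Big)^{\nu_j}.
\]
Now $w_{\nu''}\le3^k$ and $ps\ge1$. Also, $\sum_{\nu'}w_{\nu'}^\vartheta\varrho_0^{-|\nu'|/(2s)}$ is finite. Hence the sum in (ii) is at most $C\sum_{\nu''}(k!\,b^{\nu''}/\nu''!)^p$, with $C$ independent of $\delta$.

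For $j>m$, let
\[
u_j=2b_j+\tfrac\delta4j^{-1-\delta},\qquad v_j=(b_j/u_j)^{p/(1-p)}.
\]
Then $\sum u_j\le1/2$ and $v_j\le2^{-1/(s-1)}<1$. Since $s-1-\delta=s(1-p)$, we also have $v_j\le(4C_1/\delta)^{p/(1-p)}j^{-1-\delta}$. Therefore
\[
\sum_{j>m}v_j\lesssim\delta^{-1/(1-p)}=\delta^{-s/(s-1-\delta)}\lesssim\delta^{-s/(s-1)}.
\]
H\"older's inequality and the multinomial theorem give
\[
\sum_{\nu''}\Big(\frac{k!}{\nu''!}b^{\nu''}\Big)^p\le\Big(\sum_{\nu''}\frac{k!}{\nu''!}u^{\nu''}\Big)^p\Big(\sum_{\nu''}v^{\nu''}\Big)^{1-p}\le2\prod_{j>m}(1-v_j)^{-1}\le2\exp\big(C\delta^{-s/(s-1)}\big).
\]
This proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:Lq}}

It suffices to treat finite sums. Consider first one variable. Put $h=\sum_{i\ge1}y_iL_i$ and $M=\|h\|_\infty$. By the Cauchy--Schwarz inequality, $M^2\le\sum_{i\ge1}(2i+1)^3\|y_i\|^2$.

If $M>\|y_0\|$, then $\|y_0+h\|_{L^q}^2\le4M^2$. Otherwise, apply Taylor's formula to $\|\cdot\|^q$ at $y_0$. Since $h$ has mean zero, we obtain, with $C=(q-1)2^{q-2}$,
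\[
\|y_0+h\|_{L^q}^q\le\|y_0\|^q+\tfrac q2C\|y_0\|^{q-2}M^2\le(\|y_0\|^2+CM^2)^{q/2}.
\]
So the lemma holds in one variable once $3^{\vartheta-3}\ge\max\{4,C\}$.

In several variables, write the sum as $\sum_iF_iL_i(c_1)$, where the $F_i$ do not depend on $c_1$. The one-variable case and the triangle inequality in $L^{q/2}$ bound its squared norm by $\sum_i(2i+1)^\vartheta\|F_i\|_{L^q}^2$. Induction on the number of variables finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:m}}

For $x>0$,
\[
x^{2k}\sum_{|S|=k}|y^S|^2\le\prod_j(1+x^2|y_j|^2)\le\exp(\fm x|y|_1).
\]
For $y\ne0$, the choice $x=2k/(\fm|y|_1)$ proves (i).

For (ii), let $v$ attain the maximum in \eqref{eq:const}, and put $u=v^2/(1+v^2)$. Stationarity gives $\fm=2u/v$ and $\log(1+v^2)=2u$. The binary entropy $\mathsf H$ therefore satisfies
\[
\mathsf H(u)=\log(1+v^2)-2u\log v=2u(1-\log v).
\]
Take $M=\lceil k/u\rceil$. We have $\binom Mk\ge e^{M\mathsf H(k/M)}/(M+1)$, and $x\mathsf H(k/x)$ increases in $x>k$. Hence $\binom Mk\ge(e/v)^{2k}/(M+1)$. Also $M^{-2k}\ge e^{-2}(u/k)^{2k}$. Using $k!\ge(k/e)^k$, we conclude that
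\[
(M)_kM^{-2k}\ge\frac{k!}{e^2(M+1)}\Big(\frac{e\fm}{2k}\Big)^{2k}\ge\frac1{e^2(M+1)}\,\frac{(\fm/2)^{2k}}{k!}.
\]
This proves (ii).\qed

\end{document}
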